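\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{The Genus of an $n$-Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ disjoint sets of crossings are marked on a knot $K$, and that changing any nonempty union of the sets gives one and the same knot $K'\neq K$. We prove that changing some of the marked crossings gives a knot of genus at least $cn^{1/3}$. The constant $c$ is universal, and the sets may be of any size. If each set is a single generalized crossing, then $K$ or $K'$ has genus at least $cn$.
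\end{abstract}

\section{Introduction}

We first recall the geometric form of Vassiliev's conjecture. Knots are oriented and are considered up to isotopy in $S^3$. A \emph{crossing disk} for $K$ is a disk that $K$ meets transversally in two interior points of opposite sign. Giving the two strands $q$ full twists is a \emph{twist of order $q$}. Ordinary crossing changes are twists of order $\pm1$.

\begin{definition}
An \emph{$n$-scheme} on $K$ is a finite collection of disjoint crossing disks, each labeled by a nonzero integer, together with a partition of the collection into $n$ nonempty sets. For any subcollection $S$, let $K_S$ be the knot obtained by performing the indicated twists along the disks in $S$. The scheme goes \emph{from $K$ to $K'$} if $K_S=K'$ whenever $S$ is a nonempty union of the $n$ sets. It is \emph{strong} if each set is a single disk.
\end{definition}

By work of Gusarov [Gu] and Ng and Stanford [NS], there is an $n$-scheme from $K$ to $K'$ exactly when the two knots have the same Vassiliev invariants of order less than $n$. The conjecture that these invariants separate knots therefore reads as follows.

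\begin{conjecture}\label{conj}
If there is an $n$-scheme from $K$ to $K'$ for every $n$, then $K=K'$.
\end{conjecture}

The geometric study of this problem has concentrated on strong schemes. Howards and Luecke [HL] bounded $n$ linearly in the genus $g(K)$ for a strong scheme from a nontrivial knot to the unknot. Kalfagianni and Lin [KL] treated strong schemes between any two different knots. They proved that $n\le 6g(K)-3$ if $g(K)>g(K')$, and in general that $n$ is bounded by a constant $C(K,K')$ which depends on more than the genera.

The schemes in Conjecture~\ref{conj} have sets of arbitrary size. For these no bound in terms of $g(K)$ and $g(K')$ is possible, as we recall in Section~\ref{sec:examples}. The following quantity takes their place.

\begin{definition}
The \emph{genus} of a scheme is the maximum of $g(K_S)$ over all subcollections $S$, whether or not they are unions of the $n$ sets.
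\end{definition}

\noindent{\em Note:} A strong scheme from $K$ to $K'$ has genus $\max\{g(K),g(K')\}$.

\medskip

Our main result is a genus bound for all schemes and all pairs of knots. Throughout, a constant is \emph{universal} if it depends on nothing.

\begin{theorem}\label{main}
There is a universal constant $C$ such that every $n$-scheme of genus $G$ between two different knots satisfies $n\le CG^3$.
\end{theorem}

Thus Conjecture~\ref{conj} holds for schemes of bounded genus. We do not prove the conjecture itself, since we have no upper bound for the genus needed to realize an $n$-equivalence.

Changing crossings in a projection does not change the genus of the surface given by Seifert's algorithm, and for an alternating or positive projection that surface has minimal genus. This gives the following.

\begin{corollary}
If the crossings of a projection of $K$ carry an $n$-scheme to a different knot, then Seifert's algorithm on that projection gives a surface of genus at least $(n/C)^{1/3}$. If the projection is alternating or positive, then $n\le Cg(K)^3$.
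\end{corollary}

For strong schemes we replace the constant of Kalfagianni and Lin by a linear function of the genera. This order of growth is optimal.

\begin{theorem}\label{strong}
There is a universal constant $C$ such that every strong $n$-scheme from $K$ to $K'\ne K$ satisfies $n\le C\max\{g(K),g(K')\}$.
\end{theorem}

The proofs begin as in [HL] and [KL], with the following theorem of Gabai.

\begin{theorem}[Corollary 2.4 of {[G]}]\label{gabai}
Let $M$ be a Haken manifold bounded by a nonempty union of tori, and let $F$ be a norm minimizing surface in $M$ that misses a boundary torus $P$. Then $F$ is norm minimizing in every Dehn filling of $M$ along $P$, with at most one exception.
\end{theorem}

It allows us to put all the twists into at most $6G-3$ bands of one Seifert surface. The $n$ sets then become vectors in $\Z^k$, with $k\le 6G-3$, all of whose nonempty sums give $K'$. The main step is Theorem~\ref{walls}: once redundant bands are discarded, the points of $\Z^k$ that give a fixed knot of genus $g$ lie on $O(k(k+g))$ hyperplanes of the form $x_j=\text{constant}$. The reason is that a heavily twisted band leaves a short geodesic or a cusp in the knot complement. This geodesic or cusp records the number of twists up to a controlled error, and a knot of genus $g$ has room for only $O(g)$ of them. A lemma about covering a cube by hyperplanes finishes the proof.

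\section{Notation}

Let $D_1,\dots,D_k$ be disjoint crossing disks for $K$, and put $c_j=\partial D_j$. Let $N$ be the exterior of $K\cup c_1\cup\dots\cup c_k$, and let $\lambda_j\subset\partial N$ be the longitude of $c_j$. For $x\in\Z^k$ let $K(x)$ be the result of a twist of order $x_j$ along each $D_j$, that is, of $-1/x_j$ surgery on each $c_j$. Let $X(x)$ be the exterior of $K(x)$.

If $\lambda_j$ bounds a disk in $N$, then $K(x)$ does not depend on $x_j$. If $\lambda_i$ and $\lambda_j$ cobound an annulus in $N$, then twisting along the annulus shows that $K(x)$ depends on $x_i$ and $x_j$ only through $x_i+x_j$. We call the system of disks \emph{reduced} if neither of these occurs.

A torus $T\subset S^3-K$ has a \emph{near side}, which contains $K$, and a \emph{far side}. Each side is a solid torus or the exterior of a nontrivial knot. The \emph{near slope} and the \emph{far slope} of $T$ are the slopes that are null-homologous in the respective sides. They form a basis of $H_1(T)$.

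By a \emph{piece} we mean a piece of the JSJ decomposition. Each piece $Q$ of $N$, or of a knot exterior, lies on the far side of exactly one of its boundary tori. We call that torus the \emph{root} of $Q$.

If $T$ is a cusp torus of an oriented hyperbolic manifold, we use the translations of the cusp, scaled to have coarea one, to identify $H_1(T;\R)$ with $\C$. Then $|z|$ is the \emph{normalized length} of $z$. Given a basis $f,\ell$ of $H_1(T)$, the \emph{shape} of the cusp is $\tau=f/\ell$. With $h=|\im\tau|$ we have
\begin{equation}\label{length}
|f+s\ell|^2=h+\frac{(s+\re\tau)^2}{h}.
\end{equation}
Since $h(\Lambda-h)\le\Lambda^2/4$, it follows that
\begin{equation}\label{short}
\#\{s\in\Z:\ |f+s\ell|^2<\Lambda\}\le\Lambda+1 .
\end{equation}
Distances between shapes are measured in the hyperbolic metric of the half-plane containing them. Moving the shape a distance $d$ multiplies squares of normalized lengths by a factor between $e^{-d}$ and $e^d$.

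We need two standard facts about the actual, unnormalized, geometry of a maximal embedded horotorus at one cusp. Every essential curve on it has length at least $1$, so its area is at least $\sqrt3/2$. A boundary curve of an essential surface $F$ has geodesic length at most $2\pi|\chi(F)|$ on it. The second fact comes from the area of a pleated surface; see [A] and [La], where $2\pi$ is improved to $6$.

\section{Irreducibility and essential tori}

\begin{lemma}\label{pieces}
Suppose that $k\ge1$ and the system is reduced. Then $N$ is irreducible. For each $j$ there are a hyperbolic piece $Q_j$ of $N$ and a torus $T_j\subset\partial Q_j$, different from the root, with the following properties. Here $\ell_j$ is the near slope of $T_j$ and $m_j$ is the near slope of the root of $Q_j$.
\begin{enumerate}
\item[(a)] The far side $Y_j$ of $T_j$ contains $c_j$ and no other $c_i$. Either $\ell_j=\lambda_j$, or these two curves cobound an annulus in $N\cap Y_j$.
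\item[(b)] Either $m_j$ is the meridian of $K$, or it is joined to the meridian by an annulus in $N$ on the near side of the root. No hyperbolic piece separates $Q_j$ from $K$.
\item[(c)] Up to orientation, $\ell_j$ is conjugate in $\pi_1(Q_j)$ to a commutator $m_jwm_j^{-1}w^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reducing sphere would cut off a ball that misses $K$ and contains a nonempty sublink of the unlink $\bigcup c_i$. Some $\lambda_i$ would then bound a disk in $N$. So $N$ is irreducible. It has more than one boundary torus, so its boundary is incompressible.

Each $\Sigma_i=D_i\cap N$ is a pair of pants. Its essential simple closed curves are parallel to its boundary, so it is incompressible. Isotope the JSJ tori to meet $\bigcup\Sigma_i$ minimally. They cut $\Sigma_j$ into a smaller pair of pants $\Sigma'$ and three collars, which may be empty. Each collar is a union of annuli that are essential in their pieces. In particular the collars enter no hyperbolic piece. Let $Q_j$ be the piece containing $\Sigma'$.

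The collars do not enter $Q_j$ even if it is Seifert fibered. Indeed, in that case $\Sigma'$ is horizontal and meets every boundary torus of $Q_j$. The base orbifold has negative Euler characteristic, so an essential annulus is vertical, and its boundary would cross $\partial\Sigma'$.

Hence the two collars that lead to $K$ start on the root of $Q_j$ and stay on its near side. The corresponding curves of $\partial\Sigma'$ bound disks on that side, so they have slope $m_j$. With the boundary orientation they have linking numbers $+1$ and $-1$ with $K$, so they are oppositely oriented on the root.

Suppose that $Q_j$ is Seifert fibered. Its base is orientable because $S^3$ contains no Klein bottle. The fibers can therefore be oriented coherently, and they all cross $\Sigma'$ with the same sign. The curves of $\partial\Sigma'$ on the root are then coherently oriented, a contradiction. So $Q_j$ is hyperbolic, and (b) follows.

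The third curve $\ell_j$ of $\partial\Sigma'$ has linking number $0$ with $K$. It is not parallel to $m_j$, so it lies on another torus $T_j\subset\partial Q_j$. It bounds a subdisk of $D_j$ on the near side of $T_j$, so it is the near slope. The relation in $\pi_1(\Sigma')$ gives (c). The collar of $\ell_j$ lies in the far side $Y_j$, and hence so does $c_j$.

Finally suppose that $c_i\subset Y_j$ with $i\neq j$. Then $\Sigma_i$ meets $T_j$, in curves parallel to $\ell_j$. These have linking number $0$ with $K$, so in $\Sigma_i$ they are parallel to $\lambda_i$. Take the annulus in $\Sigma_i$ from $\lambda_i$ to the closest of them, continue along $T_j$ to $\ell_j$, and then follow the collar to $\lambda_j$. The result is an embedded annulus from $\lambda_i$ to $\lambda_j$, which a reduced system does not have.
\end{proof}

By (a) the manifolds $Y_j$ are disjoint. Let $R$ be the union of the pieces of $N$ that lie in none of them. It contains every $Q_j$. Twisting along the annulus in (a) shows that surgery on $c_j$ does not change the homeomorphism type of $Y_j$, and changes its gluing by a power of the Dehn twist along $\ell_j$. Let $f_j$ be the far slope of $T_j$. After orienting $\ell_j$ suitably, we obtain
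\begin{equation}\label{glue}
X(x)=R\cup Y_1\cup\dots\cup Y_k,\qquad\text{where $T_j$ has far slope } f_j+x_j\ell_j .
\end{equation}
Since $\ell_j$ lies on the boundary of an essential pair of pants in $Q_j$, its normalized length satisfies
\begin{equation}\label{seven}
|\ell_j|\le 2\pi(\sqrt3/2)^{-1/2}<7 .
\end{equation}

\section{Minimal genus Seifert surfaces}

The next theorem is essentially in Section~2 of [KL], which follows [ST] and [HL]. We give the short proof in the form that we need.

\begin{theorem}\label{surface}
If a scheme on $K$ has genus $G$, then $K$ has a Seifert surface of genus at most $G$ that misses the boundaries of all the crossing disks.
\end{theorem}

\begin{proof}
Let $L$ be the union of these boundaries. Its components have linking number $0$ with $K$, so some Seifert surface misses $L$. Write $g(K;L)$ for the least genus of such a surface. Let $c$ be a component of $L$, and let $K_c$ be the result of the twist at $c$. By induction on the number of components, it suffices to show that
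\[
g(K;L)\le\max\{g(K;L-c),\ g(K_c;L-c)\}.
\]

Let $K\cup L_0$ be the nonsplit part of $K\cup L$ that contains $K$. A surface can be isotoped off a ball, so $g(K;L)=g(K;L_0)$. We are done if $c\not\subset L_0$ or if this number is zero. Otherwise the exterior of $K\cup L_0$ is Haken, and a Seifert surface $F$ of least genus in it is norm minimizing. By Theorem~\ref{gabai}, $F$ stays norm minimizing after at least one of the two fillings of $c$ that give $K$ and $K_c$. So its genus equals $g(K;L_0-c)$ or $g(K_c;L_0-c)$, and the inequality follows.
\end{proof}

\section{Long fillings}

In this section $Q$ is any oriented hyperbolic 3-manifold of finite volume and $T$ is one of its cusp tori. We need estimates of the kind found by Neumann and Zagier [NZ], with constants that do not depend on $Q$. We derive them from the following result of Hodgson and Kerckhoff.

\begin{theorem}[Theorems 1.2, 1.4, 5.11 and 5.12 of {[HK]}]\label{hk}
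The complete structure on $Q$ extends to a continuous family of hyperbolic structures, complete at the other cusps, indexed by their Dehn surgery coefficients $z\in\C\cup\{\infty\}$ at $T$, for $|z|>7.6$. The coefficient $z$ is a local parameter for the space of such structures. For $z\neq\infty$ the complex length is a real linear isomorphism $H_z\colon H_1(T;\R)=\C\to\C$ with $H_z(z)=2\pi i$. The visual area $|\det H_z|$ is bounded above and below by positive universal functions of $|z|$.
\end{theorem}

The structures in [HK] are reached along rays from $z=\infty$, and the local parametrization makes the resulting family continuous. When $z$ is a primitive integral class, the completion is the Dehn filling $Q(z)$ with its hyperbolic metric, and the core is a geodesic.

The holonomy makes the parameter space into a Riemann surface on which complex lengths and the shapes of the other cusps are holomorphic. Near $z=\infty$ this is Thurston's deformation space, as described in [NZ]. Identify the Jordan domain $\{|z|\geq8\}\cup\{\infty\}$ conformally with the closed unit disk, with coordinate $\xi$ and with $\xi=0$ at $z=\infty$. Write
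\[
H_z(w)=aw+b\bar w,\qquad \zeta=b/a .
\]
Then $a$ and $b$ are holomorphic functions of $\xi$ that vanish at $0$. As $\xi\to0$ the ratio $H_z(f)/H_z(\ell)$ tends to the cusp shape, so $\zeta(0)=0$. Since $H_z$ is invertible for $\xi\neq0$, continuity gives $|\zeta|<1$ everywhere.

The coefficients $z$ and $-z$ describe the same structure, with $H_{-z}=-H_z$. This holomorphic involution must be $\xi\mapsto-\xi$. So $\zeta$ and the shapes of the other cusps are even functions of $\xi$. By the Schwarz lemma $|\zeta|\le|\xi|^2$.

The difficulty is to compare $\xi$ with $z$. We adapt the idea of Heinz's inequality for harmonic maps of the disk [H].

\begin{lemma}\label{heinz}
There are universal constants $L_0$ and $C_0$ such that $a$ is a holomorphic coordinate on the set $|z|\ge L_0$, and on this set
\[
|\xi|\le\frac{C_0}{|z|}\le\frac12,\qquad |a|\le\frac{4\pi}{|z|},\qquad
\Big|\frac{d\zeta}{da}\Big|\le C_0,\qquad\Big|\frac{db}{da}\Big|\le\frac12 .
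\]
\end{lemma}

\begin{proof}
Solving $az+b\bar z=2\pi i$ gives
\[
y:=\bar a+b=\frac{(|a|^2-|b|^2)\,z}{2\pi i}.
\]
Here $|a|^2-|b|^2$ is the visual area. So on the circle $\xi=e^{i\theta}$ we have $r_1\le|y|\le r_2$, with $r_1,r_2>0$ universal, and the argument of $y$ goes once around monotonically. The function $y$ is harmonic, and its Fourier coefficients are the Taylor coefficients $b_n$ of $b$ and the conjugates of the Taylor coefficients $a_n$ of $a$. Thus $|a_n|\le r_2$. Also $a_0=b_0=b_1=0$.

Next we bound $|a_1|$ from below. One of $\re y$ and $\im y$, which we call $\phi$, satisfies $|\phi|\ge r_1/2$ on a set of measure at least $\pi$. It is positive on one open arc and negative on the complementary open arc. Choose $p(\theta)=\cos(\theta-\theta_0)-\cos\beta$ with the same signs as $\phi$. The set where $|p|<1/8$ has measure at most $2\arccos(3/4)<\pi/2$. Since $\phi$ has mean zero and its first harmonic has amplitude $|a_1|$,
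\[
\pi|a_1|\ \ge\ \int_0^{2\pi}\phi\,p\,d\theta\ \ge\ \frac{r_1}2\cdot\frac18\cdot\frac\pi2 .
\]
Hence $|a_1|\ge r_1/32$.

It follows that there is a universal $\delta\le1/14$ such that $|a'(\xi)-a_1|\le|a_1|/2$ for $|\xi|\le\delta$. On this disk $a$ is injective, and
\[
\tfrac12|a_1||\xi|\le|a|\le\tfrac32|a_1||\xi| .
\]
The Schwarz--Pick lemma gives $|\zeta'(\xi)|\le2$ there, so $|d\zeta/da|\le4/|a_1|$ and
\[
|db/da|=|\zeta+a\,d\zeta/da|\le|\xi|^2+6|\xi|\le\tfrac12 .
\]
From $2\pi=|a||z+\zeta\bar z|$ we get $|a||z|\le4\pi$, and so $|\xi||z|\le8\pi/|a_1|$. In particular $|z|$ is universally bounded on the circle $|\xi|=\delta$. For $L_0$ larger than this bound, the connected set $\{|z|\ge L_0\}\cup\{\infty\}$ contains $\xi=0$ and misses the circle. So it lies inside the circle, and the lemma follows after enlarging $L_0$.
\end{proof}

The \emph{shape} of a filled cusp will mean $H_z(f)/H_z(\ell)$. For unfilled cusps, estimates like the next one were proved by Purcell [P] by a different method.

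\begin{lemma}\label{several}
There are universal constants $\Lambda_0$ and $C_1$ with the following property. Fill some cusps of $Q$ along slopes $z_i$ with $\epsilon=\sum|z_i|^{-2}\le1/\Lambda_0$, and let $T$ be any one cusp of $Q$. Then the result is hyperbolic, and the shape of $T$ moves a distance at most $C_1\epsilon\le\log2$. If $T$ is filled, then its core is a geodesic, and the complex length of each $\ell\in H_1(T)$ has modulus at most $16\pi|\ell|\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Consider first a single filling with $|z|\ge L_0$. The shape of another cusp is an even holomorphic function from the unit disk to a half-plane. By the Schwarz lemma it moves a distance at most
\[
\log\frac{1+|\xi|^2}{1-|\xi|^2}\le3|\xi|^2\le\frac{3C_0^2}{|z|^2}.
\]
The shape of the filled cusp moves the distance $\log\frac{1+|\zeta|}{1-|\zeta|}$, which obeys the same bound.

Now fill the cusps one at a time, leaving $T$ until last. Take $C_1=6C_0^2$ and $\Lambda_0\ge\max\{2L_0^2,\,C_1/\log2\}$. As long as no shape has moved more than $\log2$, the next slope has squared normalized length at least $|z_i|^2/2\geq L_0^2$. Filling it moves the remaining shapes by at most $C_1/|z_i|^2$. By induction the total motion is at most $C_1\epsilon\le\log2$.

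If $T$ is filled along $z$, let $|z|'$ and $|\ell|'$ be the normalized lengths just before the last step. The complex length of $\ell$ has modulus at most
\[
2|a||\ell|'\le8\pi|\ell|'/|z|'\le16\pi|\ell|/|z|\le16\pi|\ell|\sqrt\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{volume}
There is a universal $L_1\geq L_0$ such that, for any basis $f,\ell$ of $H_1(T)$, at most four integers $s$ with $|f+s\ell|\ge L_1$ give fillings $Q(f+s\ell)$ of the same volume.
\end{lemma}

\begin{proof}
Let $s$ be real, and put $z=f+s\ell$, $u=H_z(f)$, $v=H_z(\ell)$ and $\sigma=u/v$. The differential of the volume is a nonzero constant multiple of $\re u\,d\im v-\re v\,d\im u$; see [NZ] and Section~4.5 of [CCGLS]. Since $u+sv=2\pi i$, this form equals $\re v\,\im v\,ds$. Substituting $v=2\pi i/(s+\sigma)$, we see that the derivative of the volume is a nonzero constant multiple of
\[
\frac{(s+\re\sigma)\im\sigma}{|s+\sigma|^4}.
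\]
The factor $\im\sigma$ never vanishes. We show that $|d\sigma/ds|<1$.

The equation $az+b\bar z=2\pi i$ and Lemma~\ref{heinz} show that $a$ is a smooth function of $s$, with
\[
\Big(z+\frac{db}{da}\bar z\Big)\frac{da}{ds}=-(a\ell+b\bar\ell),\qquad\text{so}\qquad\Big|\frac{da}{ds}\Big|\le\frac{3|a||\ell|}{|z|}.
\]
We have $\sigma=(f+\zeta\bar f)/(\ell+\zeta\bar\ell)$ and $|\bar f\ell-f\bar\ell|=2$, so $|d\sigma/d\zeta|\le8/|\ell|^2$. Finally $|\ell||z|\ge1$, because $\ell$ and $z$ span a parallelogram of area one. Therefore
\[
\Big|\frac{d\sigma}{ds}\Big|\le\frac{24C_0|a|}{|\ell||z|}\le\frac{96\pi C_0}{|z|},
\]
which is less than $1$ for $|z|\ge L_1$ if $L_1$ is large enough.

The set of real $s$ with $|f+s\ell|\ge L_1$ consists of at most two intervals. On each of them $s+\re\sigma$ is strictly increasing. So on each the volume has at most one critical point, and takes no value more than twice.
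\end{proof}

\section{Twists that give the same knot}

We attach a finite set $\Omega(K')\subset\C$ to a knot $K'$. Consider a hyperbolic piece $Q$ of its exterior such that the near slope $m$ of the root has linking number $\pm1$ with $K'$. Call a nontrivial conjugacy class $\gamma$ in $\pi_1(Q)\subset\mathrm{PSL}_2(\C)$ \emph{small} if it contains a commutator $mwm^{-1}w^{-1}$ and $|\tr\gamma|\le3$. Reversing $m$ only replaces these classes by their inverses.

A small class contributes to $\Omega(K')$ in two cases.
\begin{itemize}
\item If $\gamma$ is loxodromic and has a complex length $H$ with $|H|<1$, it contributes $\pm2\pi i/H$.
\item If $\gamma$ is parabolic and lies on a boundary torus of $Q$ with far slope $f$, it contributes the ratios of translations $\pm f/\gamma$.
\end{itemize}
By the uniqueness of the JSJ decomposition and Mostow rigidity, $\Omega(K')$ is an invariant of $K'$.

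\begin{lemma}\label{count}
If $K'$ has genus $g$, then $\Omega(K')$ has at most $1800g$ elements.
\end{lemma}

\begin{proof}
We may assume $g\ge1$. Let $F$ be a minimal genus Seifert surface that meets the JSJ tori minimally. The numbers $\chi_Q=-\chi(F\cap Q)$ are nonnegative and sum to $2g-1$.

Fix a piece $Q$ that has a small class. Since $m$ links $K'$ once, some boundary curve of $F\cap Q$ on the root crosses $m$. Let $t\in\C$ be the actual translation of $m$ on the maximal horotorus of the root. This horotorus has area at most $2\pi\chi_Q|t|$, and $|t|\ge1$.

Lift the horotorus to the plane at height one in upper half-space, and let $P$ be the stabilizer of $\infty$. If $w$ has lower left entry $c$, then
\[
\tr(mwm^{-1}w^{-1})=2+t^2c^2 .
\]
For a small class we have $c\ne0$ and $|tc|^2\le5$. The image under $w$ of the horoball at $\infty$ has diameter $1/|c|^2$, which is at most $1$. Hence $|t|\le\sqrt5$, and the diameter is at least $1/5$.

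Two horoballs of diameter at least $1/5$ with disjoint interiors have centers at least $1/5$ apart. So the number of their $P$-orbits is at most
\[
\frac{2\pi\sqrt5\,\chi_Q}{\pi/100}<450\chi_Q .
\]
The orbit determines the double coset $PwP$. Since $P$ is abelian and contains $m$, this determines the conjugacy class of the commutator. Now sum over $Q$.
\end{proof}

\begin{theorem}\label{walls}
There is a universal constant $C_2$ with the following property. Given a reduced system of $k\ge1$ crossing disks for $K$ and a knot $K'$ of genus $g$, there are sets $A_1,\dots,A_k\subset\Z$ with
\[
\sum_j|A_j|\le C_2\,k(k+g)
\]
such that $K(x)=K'$ implies $x_j\in A_j$ for some $j$.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{pieces} and (\ref{glue}). Let $\tau_j=f_j/\ell_j$ be the shape of $T_j$ in $Q_j$, and let $h_j=|\im\tau_j|$. Number the disks so that $h_1$ is the least of the $h_j$. Fix a universal $\Lambda\ge\Lambda_0$ with $112\pi/\sqrt\Lambda<1$, and put
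\[
A_j^0=\{s\in\Z:\ |f_j+s\ell_j|^2<\Lambda k\}.
\]
By (\ref{short}) each $A_j^0$ has at most $\Lambda k+1$ elements.

Suppose that $K(x)=K'$ and that $x_j\notin A_j^0$ for all $j$. Put $\epsilon=\sum_j|f_j+x_j\ell_j|^{-2}$. Then $\epsilon\le1/\Lambda$, and by (\ref{length}) we also have $\epsilon\le k/h_1$.

In (\ref{glue}), those $Y_j$ that are solid tori are Dehn fillings of hyperbolic pieces of $R$. By Lemma~\ref{several} the filled pieces are hyperbolic. The other $Y_j$ have incompressible boundary. So all the remaining tori are incompressible in $X(x)$, and the manifold $Q$ obtained from $Q_1$ is a hyperbolic piece of the exterior of $K'$. By Lemma~\ref{pieces}(b) the near slope of its root is still $m_1$, which links $K'$ once. By Lemma~\ref{pieces}(c) the curve $\ell_1$ is, up to orientation, a commutator of the required form in $\pi_1(Q)$.

Let $\sigma$ be the shape of $T_1$ after the fillings. We claim that
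\[
x_1+\sigma\in\Omega(K').
\]
If $Y_1$ is not a solid torus, then $\ell_1$ is parabolic and therefore small. The far slope of $T_1$ is $f_1+x_1\ell_1$, and its ratio to $\ell_1$ is $x_1+\sigma$. If $Y_1$ is a solid torus, then $\ell_1$ is homotopic to the core. Since $f_1+x_1\ell_1$ has complex length $2\pi i$, the complex length of $\ell_1$ is $H=2\pi i/(x_1+\sigma)$. By Lemma~\ref{several} and (\ref{seven}) we have $|H|\le112\pi/\sqrt\Lambda<1$. Thus $|\tr\ell_1|\le2\cosh(1/2)<3$, and again $\ell_1$ is small. This proves the claim.

The hyperbolic distance $d$ from $\tau_1$ to $\sigma$ satisfies $d\le C_1\epsilon\le\log2$. Hence
\[
|\sigma-\tau_1|\le(e^d-1)h_1\le2C_1\epsilon h_1\le2C_1k .
\]
So $x_1$ lies within $2C_1k$ of the set $\Omega(K')-\tau_1$, which does not depend on $x$. By Lemma~\ref{count} at most $1800g(4C_1k+1)$ integers do so. Add them to $A_1^0$ to form $A_1$, and let $A_j=A_j^0$ for $j>1$.
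\end{proof}

For one disk the genus can be removed from the bound.

\begin{lemma}\label{one}
There is a universal constant $B$ such that, for a reduced system consisting of one disk and for any knot $K'$, at most $B$ integers $s$ satisfy $K(s)=K'$.
\end{lemma}

\begin{proof}
Suppose first that $Y_1$ is a solid torus. For $|f_1+s\ell_1|\ge L_1$, the total volume of the hyperbolic pieces of $X(s)$ is the volume of $Q_1(f_1+s\ell_1)$ plus a constant. By (\ref{short}) and Lemma~\ref{volume}, at most $L_1^2+5$ integers give $K'$.

Now suppose that $Y_1$ is the exterior of a nontrivial knot. For every $s$, the pieces of $X(s)$ are those of $R$ and those of $Y_1$. Consider the following knot invariant: the sum, over all hyperbolic pieces $Q$ and all tori $T\subset\partial Q$ other than the root, of the squared normalized length of the far slope of $T$.

A term of this sum can depend on $s$ only if $Q\subset R$ and the far side of $T$ contains $Y_1$. Then either $T=T_1$ or $Q$ separates $Q_1$ from $K$. The second case is excluded by Lemma~\ref{pieces}(b). So the invariant equals $|f_1+s\ell_1|^2$ plus a constant, and it takes each value at most twice.
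\end{proof}

\section{Arcs on a Seifert surface}

\begin{lemma}\label{arcs}
Suppose that there is an $n$-scheme of genus $G$ from $K$ to $K'\ne K$. Then there are $k\le6G-3$ disjoint crossing disks for $K$ and vectors $v_1,\dots,v_n\in\Z^k$ such that
\begin{equation}\label{cube}
K\Big(\sum_{i\in I}v_i\Big)=K'\quad\text{for every nonempty } I\subset\{1,\dots,n\}.
\end{equation}
If the scheme is strong, each $v_i$ has exactly one nonzero coordinate.
\end{lemma}

\begin{proof}
The knots are not both trivial, so $G\geq1$. Take the surface $F$ of Theorem~\ref{surface}, transverse to the disks of the scheme. It meets each disk in one arc and possibly some circles. Shrink each disk to a thin neighborhood of its arc. A twist along the disk now puts full twists into the band of $F$ that the arc cuts across.

Twists along inessential arcs do not affect the knot type. For a family of parallel essential arcs, only the total number of twists matters. A surface of genus $G'\geq1$ with one boundary component carries at most $6G'-3$ disjoint, pairwise nonparallel essential arcs. Keep one disk for each parallel family, and let $v_i$ list the total twisting that the $i$th set contributes to each family. No $v_i$ is zero, because $K'\ne K$.
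\end{proof}

The next lemma is due to Linial and Radhakrishnan [LR]. The degree argument in the proof is that of Alon and F\"uredi [AF].

\begin{lemma}\label{cover}
If every point of $\{0,1\}^n$ satisfies one of $t$ affine equations, then one of the equations involves fewer than $2t$ of the variables.
\end{lemma}

\begin{proof}
Discard equations until none is redundant. Some point then satisfies only the first equation. After substitutions $e_i\mapsto1-e_i$ we may assume that this point is the origin, so the first equation is homogeneous.

At least half of its nonzero coefficients have the same sign. Let $p$ be the number of these, and set all other variables to zero. On the resulting cube $\{0,1\}^p$ the first equation holds only at the origin. So the product of the other affine forms vanishes at every vertex except the origin. Its alternating sum over the cube is nonzero, and so its degree is at least $p$. Thus $p\le t-1$.
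\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g=g(K')$ and $t_k=C_2k(k+g)+k$. We show by induction on $k$ that (\ref{cube}), for any system of $k$ disks and for $K'\ne K$, implies $n\le2kt_k$. If $k=0$, then $n=0$.

If the system is not reduced, we may delete a coordinate, or replace two coordinates by their sum, without affecting (\ref{cube}). The inductive hypothesis then applies.

If the system is reduced, take the sets $A_j$ of Theorem~\ref{walls}. Write $v_{ij}$ for the $j$th coordinate of $v_i$, and consider the equations
\[
\sum_{i=1}^nv_{ij}e_i=\alpha,\qquad1\le j\le k,\quad\alpha\in A_j\cup\{0\}.
\]
There are at most $t_k$ of them. The origin satisfies those with $\alpha=0$, and every other point of $\{0,1\}^n$ satisfies one of them by (\ref{cube}). By Lemma~\ref{cover} there is a $j$ such that $v_{ij}\ne0$ for fewer than $2t_k$ values of $i$. Discard these vectors and the disk $D_j$. The remaining vectors satisfy (\ref{cube}) for the remaining $k-1$ disks, so
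\[
n\le2t_k+2(k-1)t_{k-1}\le2kt_k .
\]
This completes the induction. By Lemma~\ref{arcs} we may take $k\le6G-3$, and $g\le G$ by the definition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Apply Lemma~\ref{arcs} with $G=\max\{g(K),g(K')\}$. Suppose that $r\ge1$ of the vectors lie on the $j$th axis, with entries $q_1,\dots,q_r$. A twist along $D_j$ changes $K$, so the system consisting of $D_j$ alone is reduced.

No nonempty subfamily of the $q_i$ sums to zero, because $K'\ne K$. Hence the $r$ partial sums $q_1,\ q_1+q_2,\dots$ are distinct. Each of them gives $K'$, so $r\le B$ by Lemma~\ref{one}. Therefore $n\le B(6G-3)$.
\end{proof}

\section{Fixed pairs and examples}\label{sec:examples}

We do not know whether the exponent in Theorem~\ref{main} can be lowered to one. It can be if the constant is allowed to depend on the knots. This uses a recent preprint of Biswas and Singh [BS], which rests on Xu's profinite rigidity theorem [X]. Nothing above depends on these two papers. Their result is that two different oriented knots are distinguished, for some finite group $\Gamma$, by the number of homomorphisms from the knot group to $\Gamma$ with prescribed images of the meridian and longitude.

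\begin{theorem}\label{fixed}
For $K\ne K'$ there is a constant $C(K,K')$ such that every $n$-scheme of genus $G$ from $K$ to $K'$ satisfies $n\le C(K,K')\,G$.
\end{theorem}

\begin{proof}
Choose $\Gamma$ distinguishing $K$ from $K'$, and let $e$ be its exponent. Apply Lemma~\ref{arcs}, and let $\mu_j$ be the meridian of $c_j$. The homomorphisms $\pi_1(X(x))\to\Gamma$ are the homomorphisms $\pi_1(N)\to\Gamma$ that kill every $\mu_j\lambda_j^{-x_j}$. This condition depends only on $x$ modulo $e$. The meridian and longitude of $K(x)$ are curves on $\partial N$ that do not depend on $x$, since each $c_j$ has linking number $0$ with $K$.

By (\ref{cube}), no nonempty sum of the $v_i$ can therefore vanish in $(\Z/e)^k$. A sequence with this property in a finite abelian group $A$ of exponent $e$ has length at most $e(1+\log(|A|/e))$. This is a theorem of van Emde Boas and Kruyswijk; see Theorem~1.1 of [AGP]. Hence $n\le e(1+6G\log e)$.
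\end{proof}

The linear growth in Theorem~\ref{strong} cannot be improved. For each $n\ge2$, Section~6 of [HL] constructs a nontrivial knot with a strong $n$-scheme to the unknot. It is obtained from the unknot by crossing changes along $n$ arcs whose interiors can be pushed off a spanning disk. Each crossing circle then meets the disk in two points of opposite sign. Adding one tube for each circle gives a Seifert surface of genus $n$ that survives the twists. So the knot has genus at most $n$.

Finally, the genus of the scheme in Theorem~\ref{main} cannot be replaced by the genera of the two knots. Let $J$ be one of the knots just described, and let $W$ be its untwisted Whitehead double. An invariant of order less than $n$, evaluated on the double of a knot, is an invariant of order less than $n$ of that knot. So there is an $n$-scheme from $W$ to the unknot, although $W$ is nontrivial and has genus one. By Theorem~\ref{main}, every such scheme has a subcollection of disks that turns $W$ into a knot of genus at least $(n/C)^{1/3}$.

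\section{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[A] Agol, I., {\it Bounds on exceptional Dehn filling}. Geom. Topol. 4 (2000), 431--449.

[AF] Alon, N.; F\"uredi, Z., {\it Covering the cube by affine hyperplanes}. European J. Combin. 14 (1993), 79--83.

[AGP] Alford, W. R.; Granville, A.; Pomerance, C., {\it There are infinitely many Carmichael numbers}. Ann. of Math. 139 (1994), 703--722.

[BS] Biswas, I.; Singh, S., {\it Recognizing oriented knots from finite quotients with one marked element}. arXiv:2610.13260.

[CCGLS] Cooper, D.; Culler, M.; Gillet, H.; Long, D.; Shalen, P., {\it Plane curves associated to character varieties of 3-manifolds}. Invent. Math. 118 (1994), 47--84.

[G] Gabai, D., {\it Foliations and the topology of 3-manifolds. II}. J. Differential Geom. 26 (1987), 461--478.

[Gu] Gusarov, M., {\it On $n$-equivalence of knots and invariants of finite degree}. Topology of manifolds and varieties, Adv. Soviet Math. 18, Amer. Math. Soc., 1994, 173--192.

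[H] Heinz, E., {\it \"Uber die L\"osungen der Minimalfl\"achengleichung}. Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 51--56.

[HK] Hodgson, C.; Kerckhoff, S., {\it The shape of hyperbolic Dehn surgery space}. Geom. Topol. 12 (2008), 1033--1090.

[HL] Howards, H.; Luecke, J., {\it Strongly $n$-trivial knots}. Bull. London Math. Soc. 34 (2002), 431--437.

[KL] Kalfagianni, E.; Lin, X.-S., {\it Knot adjacency, genus and essential tori}. Pacific J. Math. 228 (2006), 251--275.

[La] Lackenby, M., {\it Word hyperbolic Dehn surgery}. Invent. Math. 140 (2000), 243--282.

[LR] Linial, N.; Radhakrishnan, J., {\it Essential covers of the cube by hyperplanes}. J. Combin. Theory Ser. A 109 (2005), 331--338.

[NS] Ng, K. Y.; Stanford, T., {\it On Gusarov's groups of knots}. Math. Proc. Cambridge Philos. Soc. 126 (1999), 63--76.

[NZ] Neumann, W.; Zagier, D., {\it Volumes of hyperbolic three-manifolds}. Topology 24 (1985), 307--332.

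[P] Purcell, J., {\it Cusp shapes under cone deformation}. J. Differential Geom. 80 (2008), 453--500.

[ST] Scharlemann, M.; Thompson, A., {\it Link genus and the Conway moves}. Comment. Math. Helv. 64 (1989), 527--535.

[X] Xu, X., {\it Profinite rigidity in lattices of $\mathrm{PSL}(2,\C)$}. arXiv:2608.07350.

\endgroup
\end{document}
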